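\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbb H}
\newcommand{\hh}{\dot{\mathbb H}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Exact Gevrey radius for the quasi-geostrophic equation]{The exact Gevrey radius for the supercritical quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Gevrey radius of solutions of the supercritical quasi-geostrophic equation in the plane, with data of any size in the critical Sobolev space. Throughout the lifespan, the radius is bounded below by the least dissipation accumulated along a bicharacteristic of the flow. For generic data it equals this quantity at every time, and it is strictly smaller than the radius produced by the linear equation. The endpoint of the known Gevrey estimates is therefore false. For the critical equation we prove the corresponding analytic estimates and disprove their endpoint as well. The main tool is a commutator estimate for the FBI transform, with exponential weights that depend on both position and frequency.
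\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the dissipative surface quasi-geostrophic equation (QG) on $\R^2$,
\begin{equation}\label{QG}
\partial_t\theta+u\cdot\nabla\theta+\Lambda^\ka\theta=0,\qquad u=\nabla^\perp\Lambda^{-1}\theta,\qquad \theta(0)=\theta_0,
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. It describes a temperature $\theta$ carried by the incompressible velocity $u$ \cite{CMT}. The equation is critical if $\ka=1$, in which case smooth solutions are global \cite{CV,KNV}, and supercritical if $0<\ka<1$. In both cases a datum in the critical Sobolev space $\h^{2-\ka}$ generates a unique solution on a maximal interval $[0,T^*)$ \cite{Miura,Ju}.

We ask how much smoothing the dissipation produces. Using the method of Foias and Temam \cite{FT}, Biswas \cite{Biswas} bounded $e^{ct^{\alpha/\ka}\Lambda^\alpha}\theta(t)$ for every $\alpha<\ka\le1$, locally in time for large data and globally for small data. This was extended to Besov spaces in \cite{BMS} and to more singular velocities in \cite{JKM}. The strongest result that we know is due to Li \cite{Li}, who reached $\alpha=\ka$ when $\ka<1$: for every $\mu<1$, the function $e^{\mu t\Lambda^\ka}\theta(t)$ is bounded in $\h^{2-\ka}$ on a short interval depending on $\mu$ and $\theta_0$. The linear equation allows $\mu=1$.

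Since the Gevrey exponent is settled, what remains to be found is the \emph{Gevrey radius}
\[
\rad f=\sup\{r\ge0:\ e^{r\Lambda^\ka}f\in L^2\}
\]
of the solution. Li's theorem gives $\rad\theta(t)\ge t-o(t)$ as $t\to0$. Upper bounds for the radius of analyticity were recently obtained in \cite{CLNZ} for model equations, among them a subcritical QG projected onto a sparse set of frequencies. We know of no earlier determination of the radius for \eqref{QG} when the nonlinearity is active.

We show that for $0<\ka<1$ the answer is
\begin{equation}\label{rho}
\rho(t)=\inf_{x\in\R^2,\ |\xi|=1}\ \int_0^t|\Xi(s)|^\ka\,ds ,
\end{equation}
where $(X,\Xi)$ is the bicharacteristic defined by
\begin{equation}\label{bichar}
\dot X=u(s,X),\qquad \dot\Xi=-\sum_j\Xi_j\nabla u_j(s,X),\qquad (X,\Xi)(t)=(x,\xi).
\end{equation}
Every solution satisfies $\rad\theta(t)\ge\rho(t)$ on all of $(0,T^*)$, and a generic solution satisfies $\rad\theta(t)=\rho(t)<t$ there. For small data $\rho(t)=t-O(1)$ as $t\to\infty$. When $\ka=1$ we do not obtain a formula, but we prove that the weight $e^{\mu t\Lambda}$ is admissible for all $\h^1$ data precisely when $\mu<1$.

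The reason for \eqref{rho} is that a wave packet travels along \eqref{bichar} and is damped at the rate $|\Xi|^\ka$. This picture is classical in hydrodynamic stability \cite{CC,FV,LH}. Two things stand in the way of a proof. The damping depends on position, so it cannot be captured by a Fourier multiplier. Also, it is exponentially strong, so the nonlinear terms must be controlled to exponential accuracy. We deal with the first point by weighted estimates for the FBI transform, in the spirit of \cite[Chapter 3]{Martinez}; see \cite{LL,GJ} for the linear Gevrey theory. For the second, we observe that the integral in \eqref{rho} is strictly subadditive in $\xi$ at each point $x$. Interactions of comparable frequencies are therefore exponentially smaller than the solution, and the optimal weight can be reached in finitely many steps. This is a version, with variable radius, of the gain in Bony's paralinearization \cite{Bony}, which was adapted to Gevrey classes in \cite{CR}. The same estimate, run backward in time, yields the upper bounds.

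Section 2 contains the statements and Section 3 the preliminary material. The commutator estimate is proved in Section 4, the supercritical results in Section 5, and the critical ones in Section 6.

\section{Main Results}
We write $\|\cdot\|$ for $L^2$ norms, $\h^m$ and $\hh^m$ for the Sobolev and homogeneous Sobolev spaces, and $\h^\infty=\bigcap_m\h^m$. For $m>0$ we use the norm $\|f\|_{\h^m}^2=\|f\|^2+\|\Lambda^mf\|^2$. Data are real valued unless we say otherwise. A set is residual if its complement is a countable union of nowhere dense sets. An annulus is a set $A=\{a\le|\xi|\le a'\}$ with $0<a<a'<\infty$, and $\|\cdot\|_A$ is the norm of $L^2(\R^2_x\times A)$.

{\bf Gevrey norms in phase space:} Let $0<\ka<1$ and $0<h\le1$, and put $\la=h^{-\ka}$. The FBI transform is
\[
\cT f(x,\xi)=c_h\int f(y)\,e^{i(x-y)\cdot\xi/h-|x-y|^2/2h}\,dy,\qquad c_h=\tfrac12(\pi h)^{-3/2}.
\]
A \emph{weight} is a bounded function $\phi(x,\xi)\ge0$ on $\R^4$, independent of $h$, which is uniformly H\"older continuous of order $\ka$. We set $\|f\|_\phi=\|e^{\la\phi}\cT f\|$, and we write
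\[
f\in\cG(\phi)\quad\text{if}\quad\|f\|_\phi\le e^{o(\la)}\ \text{ as }h\to0 .
\]
Here $f$ may depend on $h$. If $f$ or $\phi$ depends on time, all bounds are meant uniformly in time.

\subsection{A commutator estimate in phase space}
Let
\[
\cH_u=u\cdot\nabla_x-\nabla_x(u\cdot\xi)\cdot\nabla_\xi
\]
be the vector field in \eqref{bichar}. In the next theorem $\psi$ represents the regularity already known, and $\phi$ the regularity to be proved.

\begin{theorem}\label{thm:comm}
Let $0<\ka<1$, $r_0>0$ and $0<\gamma\le\frac12$. Let $\psi,\phi$ be weights, with $\phi$ Lipschitz, such that
\begin{align}
|\phi(x,\xi)-\phi(x,\xi-\eta)|&\le r_0|\eta|^\ka&&\text{if }|\eta|\le\gamma|\xi|,\label{W1}\\
\phi(x,\xi+\eta)&\le\psi(x,\xi)+\psi(x,\eta)&&\text{if }\min\{|\xi|,|\eta|\}\ge\tfrac\gamma8|\xi+\eta|.\label{W2}
\end{align}
Suppose that $e^{2r_0\Lambda^\ka}\theta\in L^2$ and $\theta\in\cG(\psi)$, and let $u=\nabla^\perp\Lambda^{-1}\theta$. Then, for every annulus $A$,
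\[
\big\|e^{\la\phi}\big\{\cT(u\cdot\nabla\theta+\Lambda^\ka\theta)-(\cH_u+\la|\xi|^\ka)\cT\theta\big\}\big\|_A\le o(\la)\|\theta\|_\phi+e^{o(\la)} .
\]
The estimate is uniform over families that satisfy the hypotheses uniformly.
\end{theorem}

\subsection{The Gevrey radius for the quasi-geostrophic equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\ka<1$.
\begin{itemize}
\item[(i)] For every $\theta_0\in\h^{2-\ka}$, $T<T^*$ and $0<\mu<1$,
\[
\sup_{0<t\le T}\|e^{\mu\rho(t)\Lambda^\ka}\theta(t)\|_{\h^{2-\ka}}<\infty .
\]
In particular $\rad\theta(t)\ge\rho(t)$ for all $0<t<T^*$.
\item[(ii)] For every $m\ge2-\ka$ there is a residual set of data in $\h^m$ for which
\[
\rad\theta(t)=\rho(t)<t\qquad\text{for all }0<t<T^* .
\]
\end{itemize}
\end{theorem}

\begin{rem}
For the data in (ii), there is no positive time at which $e^{t\Lambda^\ka}\theta(t)$ lies in a Sobolev space of any order. Thus Li's estimate fails at $\mu=1$, even for data that are small in a high Sobolev norm. Some restriction on the data is needed in (ii): radial solutions solve the linear equation, and have radius $t+\rad\theta_0$.
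\end{rem}

Let $S=\frac12(\nabla u+\nabla u^T)$ be the strain, and let $\sigma(t)$ be the supremum over $x$ of the operator norm of $S(t,x)$.

\begin{cor}\label{cor}
Let $0<\ka<1$ and $\theta_0\in\h^{2-\ka}$. Then
\begin{equation}\label{rhobounds}
t-\ka\int_0^ts\,\sigma(s)\,ds\le\rho(t)\le t,
\end{equation}
and $\rho(t)=t-o(t)$ as $t\to0$. If $\theta_0\in\h^m$ with $m>2$, then
\[
\rho(t)=t-\tfrac\ka2\,\sigma(0)\,t^2+o(t^2)\qquad(t\to0).
\]
If $\|\theta_0\|_{\hh^{2-\ka}}$ is small enough, then $\rad\theta(t)\ge\rho(t)\ge t-C(\theta_0)$ for all $t>0$.
\end{cor}

Theorem \ref{thm:main} rests on a statement about individual Gevrey data. Call $(x,\omega)\in\R^2\times\mathbb S^1$ \emph{extremal} for $f$ if $\limsup_{h\to0}h^\ka\log|\cT f(x,\omega)|=-\rad f$. The inequality $\le$ holds at every point, by \eqref{pointrad} below.

\begin{theorem}\label{thm:gevrey}
Let $0<\ka<1$, $0<\delta<\infty$ and $\rad\theta_0\ge\delta$. With $(X,\Xi)$ as in \eqref{bichar}, put
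\[
\Psi(t,x,\xi)=\delta|\Xi(0)|^\ka+\int_0^t|\Xi(s)|^\ka\,ds,\qquad 0\le t<T^*.
\]
Then $\rad\theta(t)\ge\inf_{x,|\xi|=1}\Psi(t,x,\xi)$. If $\rad\theta_0=\delta$, then also
\[
\rad\theta(t)\le\sup_{x,|\xi|=1}\Psi(t,x,\xi),
\]
and $\rad\theta(t)\le\Psi(t,x,\xi)$ whenever $|\xi|=1$ and $(X(0),\Xi(0)/|\Xi(0)|)$ is extremal for $\theta_0$.
\end{theorem}

In the critical case, analyticity at positive times is known (see \cite{CCW,Iwabuchi}). The next result identifies the admissible rates.

\begin{theorem}\label{thm:crit}
Let $\ka=1$.
\begin{itemize}
\item[(i)] For $\theta_0\in\h^1$ and $0<\mu<1$ there is $T>0$ such that
\[
\sup_{0<t<T}\|e^{\mu t\Lambda}\theta(t)\|_{\hh^1}\le3\|\theta_0\|_{\hh^1}.
\]
One can take $T=\infty$ if $\|\theta_0\|_{\hh^1}\le c(1-\mu)$, where $c>0$ is absolute.
\item[(ii)] For every $t>0$ and $m\ge1$ there is a residual set of data in $\h^m$ for which $e^{t\Lambda}\theta(t)\notin\h^{-k}$ for all $k$.
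\end{itemize}
\end{theorem}

\begin{rem}
We do not decide whether $e^{\rho(t)\Lambda^\ka}\theta(t)$ itself lies in a Sobolev space, nor do we find the exact radius when $\ka=1$. The question whether $T^*=\infty$ for large supercritical data is not addressed.
\end{rem}

\section{Notation and Preliminaries}
We use $\hat f(\eta)=\int fe^{-ix\cdot\eta}dx$, with inverse transform $\check f$, and we write $D=-i\nabla$ and $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. Unless stated otherwise, $0<\ka<1$.

\subsection{The FBI transform}
Let $F=\cT f$. In terms of $\hat f$,
\begin{equation}\label{fourier}
F(x,\xi)=(\pi h)^{-1/2}(2\pi)^{-2}\int e^{ix\cdot\eta-|h\eta-\xi|^2/2h}\hat f(\eta)\,d\eta .
\end{equation}
By Plancherel's theorem in $x$, the map $\cT$ is an isometry into $L^2(\R^4)$, and
\begin{equation}\label{off}
\|F\|_{L^2(\R^2\times E)}\le e^{-d^2/2h}\|f\|\qquad\text{if }\operatorname{dist}(E,h\supp\hat f)\ge d .
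\end{equation}
The definition gives $\cT\nabla f=\nabla_xF$ and
\begin{gather}
h\nabla_xF=i\xi F+ih\nabla_\xi F,\label{CR}\\
\cT(vf)(x,\xi)=(2\pi)^{-2}\int\hat v(\eta)e^{ix\cdot\eta}F(x,\xi-h\eta)\,d\eta,\label{mult}\\
\cT(p(hD)f)(x,\xi)=\int\check p(z)F(x-hz,\xi)\,dz .\label{conv}
\end{gather}
Fix $\ka'\in(\ka,1)$. By a \emph{Gevrey symbol} we mean a compactly supported function $p$ of Gevrey class $1/\ka'$, so that $|\check p(z)|\le Ce^{-c|z|^{\ka'}}$. This class contains cutoff functions, and it is stable under multiplication by functions analytic near the support. Every weight satisfies
\begin{equation}\label{shift}
\la|\phi(x,\xi)-\phi(x-hz,\xi)|\le C|z|^\ka .
\end{equation}
Hence, for a Gevrey symbol $p$, \eqref{conv} yields
\begin{equation}\label{multiplier}
\|p(hD)f\|_\phi\le C\|f\|_\phi .
\end{equation}

\begin{lemma}\label{lem:radius}
If the weight $\phi$ depends only on $\xi$, then
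\begin{equation}\label{equiv}
\|f\|_\phi=e^{o(\la)}\|e^{\la\phi(hD)}f\|
\end{equation}
uniformly in $f$. Let $\phi_r=\min\{r|\xi|^\ka,L\}$ with $r,L>0$. If $\rad f\ge r$, then $f\in\cG(\phi_r)$. Conversely, if $r\le L$ and $f\in\cG(\phi_r)$, then $\|e^{(r-\ep)\Lambda^\ka}f\|\le C_\ep$ for each $\ep>0$, uniformly over families of $f$ and $r$ for which the hypothesis is uniform.
\end{lemma}

\begin{proof}
By \eqref{fourier},
\[
\|f\|_\phi^2=(2\pi)^{-2}\int|\hat f(\eta)|^2\int(\pi h)^{-1}e^{2\la\phi(\xi)-|h\eta-\xi|^2/h}\,d\xi\,d\eta .
\]
Since $|\phi(\xi)-\phi(h\eta)|\le\ep+C_\ep|\xi-h\eta|^2$ for each $\ep>0$, and $\la=o(1/h)$, we get \eqref{equiv}. For $0<r'<r$ we have $\la\phi_r(h\eta)\le r'|\eta|^\ka+\la L(1-r'/r)$. Letting $r'\to r$ proves the second assertion. For the last, \eqref{equiv} gives $\|1_{\{1/2\le|hD|\le1\}}e^{r\Lambda^\ka}f\|\le e^{o(\la)}$, and we sum over $h=2^{-j}$.
\end{proof}

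\subsection{Bernstein and product inequalities}
Put $\nu=h^{1/2}+h^{1-\ka}$. Because $0<\ka<1$,
\begin{equation}\label{nu}
\nu\to0\qquad\text{and}\qquad h^{-1}\nu^2\le2(1+h^{1-2\ka})=o(\la).
\end{equation}

\begin{lemma}\label{lem:bern}
For every weight, $e^{\la\phi}|F|\le Ch^{-2}\|f\|_\phi$ pointwise. If $\phi$ is Lipschitz, then
\[
\|e^{\la\phi}(h\partial_\xi)^\alpha F\|\le C\nu^{|\alpha|}\|f\|_\phi,\qquad|\alpha|\le2 .
\]
\end{lemma}

\begin{proof}
By \eqref{CR}, for fixed $(x,\xi)$ the function $e^{|q|^2/2h-ip\cdot\xi/h}F(x+p,\xi+q)$ is holomorphic in $p-iq\in\mathbb C^2$. For $0<d\le\sqrt h$, Cauchy's estimates therefore give
\[
|\partial_\xi^\alpha F(x,\xi)|^2\le Cd^{-2|\alpha|-4}\int_{|p|^2+|q|^2\le d^2}|F(x+p,\xi+q)|^2\,dp\,dq .
\]
On the ball of integration, $\la\phi$ varies by $O(1)$ if $d=h$. If $\phi$ is Lipschitz, the same is true for $d=h/\nu\le\min\{\sqrt h,h^\ka\}$. The first choice gives the pointwise bound. The second, after integration in $(x,\xi)$, gives the other one.
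\end{proof}

Lemmas \ref{lem:radius} and \ref{lem:bern} imply that, for finite $r$,
\begin{equation}\label{pointrad}
|\cT f(x,\omega)|\le e^{-r\la+o(\la)}\qquad\text{if }|\omega|=1\text{ and }r\le\rad f .
\end{equation}

\begin{lemma}\label{lem:prod}
Let $\phi,\psi$ be weights and $A$ an annulus. Assume that $\phi(x,\xi+\eta)\le\psi(x,\xi)+\psi(x,\eta)$ whenever $\xi+\eta\in A$. Then
\[
\|e^{\la\phi}\cT(f_1f_2)\|_A\le e^{o(\la)}\|f_1\|_\psi\|f_2\|_\psi .
\]
\end{lemma}

\begin{proof}
Insert $f_j=\cT^*F_j$, where $F_j=\cT f_j$, and evaluate the Gaussian integral in $y$. This gives
\[
|\cT(f_1f_2)(x,\xi)|\le Ch^{-4}\int e^{-Q/6h}|F_1(x+p,\eta)|\,|F_2(x+q,\xi-\eta+\zeta)|\,dp\,dq\,d\zeta\,d\eta,
\]
with $Q=|p|^2+|q|^2+|\zeta|^2$. For $\xi\in A$ and any $\ep>0$,
\[
\phi(x,\xi)\le\psi(x+p,\eta)+\psi(x+q,\xi-\eta+\zeta)+\ep+C_\ep Q .
\]
Let $G_j(x)=\|(e^{\la\psi}F_j)(x,\cdot)\|_{L^2_\xi}$. For small $h$, the Cauchy--Schwarz inequality in $\eta$ and then in $q$ yields
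\[
e^{\la\phi}|\cT(f_1f_2)|(x,\xi)\le Ch^{-4}e^{\ep\la}\|G_2\|\int e^{-|p|^2/7h}G_1(x+p)\,dp .
\]
Young's inequality finishes the proof, since $A$ has finite measure.
\end{proof}

\subsection{Facts about solutions}
We use the following known results.
\begin{itemize}
\item[(F1)] (\cite{Miura,Ju,Dong,DD}) Let $0<\ka\le1$ and $\theta_0\in\h^{2-\ka}$. There is a unique maximal solution in $C([0,T^*);\h^{2-\ka})\cap L^2_{\rm loc}([0,T^*);\h^{2-\ka/2})$. It lies in $C((0,T^*);\h^\infty)$, and in $C([0,T^*);\h^m)$ if $\theta_0\in\h^m$. If $T^*<\infty$, then $\|\theta(t)\|_{\h^3}\to\infty$ as $t\to T^*$. If $\ka=1$, then $T^*=\infty$.
\item[(F2)] (\cite[Theorem 1.1]{Li}) If $\ka<1$ and $0<\mu<1$, then $e^{\mu t\Lambda^\ka}\theta\in C([0,T_\mu];\h^{2-\ka})$ for some $T_\mu>0$.
\item[(F3)] (\cite{Dong,Biswas}) If $\|\theta_0\|_{\hh^{2-\ka}}$ is small enough, then $T^*=\infty$ and $\|\theta(t)\|_{\hh^{2-\ka+n}}\le C_nt^{-n/\ka}$ for all integers $n\ge2$.
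\end{itemize}

By the Cauchy--Schwarz inequality, for any $K>0$,
\[
\|\nabla u(t)\|_{L^\infty}\le CK^2\|\theta_0\|+Ct^{-1}\|1_{\{|D|>K\}}e^{t\Lambda^\ka/2}\theta(t)\|_{\hh^{2-\ka}} .
\]
So (F2) implies that $t\sigma(t)\to0$ as $t\to0$. From \eqref{bichar},
\begin{equation}\label{logXi}
\log\frac{|\Xi(s)|}{|\xi|}=\int_s^t\frac{\Xi\cdot S(\tau,X)\Xi}{|\Xi|^2}\,d\tau .
\end{equation}
Consequently, for $T<T^*$,
\begin{equation}\label{Xibound}
|\Xi(s)|\le Cs^{-1/2}|\xi|,\qquad0<s\le t\le T,
\end{equation}
and the integral in \eqref{rho} converges at $s=0$ uniformly in $(t,x,\xi)$. By \eqref{logXi}, $\rho$ has a positive lower bound on compact subsets of $(0,T^*)$. On such sets $u$ is bounded and $\nabla u$ tends to zero uniformly at spatial infinity. Letting $x\to\infty$ in \eqref{rho}, we find that $\rho(t)\le t$.

The next lemma follows the method of \cite{LO,KV}.

\begin{lemma}\label{lem:persist}
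If $\rad\theta_0>0$ and $T<T^*$, then $\sup_{[0,T]}\|e^{r\Lambda^\ka}\theta(t)\|<\infty$ for some $r>0$.
\end{lemma}

\begin{proof}
Let $p(\xi)=\min\{|\xi|,K\}^\ka$, which is subadditive, and let $W=\langle\xi\rangle^3e^{rp}$. Put $E=\|W(D)\theta\|$ and $Z=\|\Lambda^{\ka/2}W(D)\theta\|$. As $u$ is divergence free,
\[
EE'+Z^2=-\langle[W(D),u]\cdot\nabla\theta,W(D)\theta\rangle .
\]
Let $\xi=\eta+\zeta$. Using the mean value theorem in the first case, we have
\[
|\zeta||W(\xi)-W(\zeta)|\le
\begin{cases}
C|\eta|e^{rp(\eta)}(1+r|\zeta|^{\ka/2}|\xi|^{\ka/2})W(\zeta),&|\eta|\le|\zeta|/2,\\
C|\zeta|e^{rp(\zeta)}W(\eta),&|\eta|>|\zeta|/2 .
\end{cases}
\]
Since $e^{rp}\le1+rpe^{rp}$ and $\ka<1$, we also have $\int|\eta|e^{rp}|\hat\theta|\,d\eta\le C\|\theta\|_{\h^3}+CrE$. Thus
\[
EE'+Z^2\le C_1(1+rE)(E^2+rZ^2)
\]
on $[0,T]$, with $C_1$ independent of $K$ and $r$. Choose $r$ so small that $2C_1r\le1$ and $rE(0)e^{2C_1T}<1$ for all $K$. A continuity argument gives $E(t)\le E(0)e^{2C_1T}$. Now let $K\to\infty$.
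\end{proof}

\begin{lemma}\label{lem:stab}
Let $0<\ka\le1$, and let $\bar\theta\in C([0,T];\h^\infty)$ solve \eqref{QG}.
\begin{itemize}
\item[(a)] If $d=\|\theta_0-\bar\theta_0\|_{\h^{2-\ka}}$ is small enough, then $T^*(\theta_0)>T$ and
\[
\|\theta(t)-\bar\theta(t)\|+t\|u(t)-\bar u(t)\|_{W^{1,\infty}}\le Cd,\qquad0<t\le T .
\]
If moreover $\theta_0\in\h^\infty$, then $\|\theta(t)-\bar\theta(t)\|_{\h^l}\le C_l\|\theta_0-\bar\theta_0\|_{\h^l}$ for $l\ge2$. If $\ka<1$, then $\rho\to\bar\rho$ uniformly on $(0,T]$ as $d\to0$.
\item[(b)] Let $G\in C([0,T];\h^\infty)$ be another solution, and let $G_z=G(t,\cdot-z)$. If the solutions $\theta_z$ with data $\bar\theta_0+G_z(0)$ exist on $[0,T]$, then $\theta_z-\bar\theta-G_z\to0$ in $C([0,T];L^2)$ as $|z|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u_f=\nabla^\perp\Lambda^{-1}f$. The difference $w=\theta-\bar\theta$ solves
\[
\partial_tw+\Lambda^\ka w+\bar u\cdot\nabla w+u_w\cdot\nabla\bar\theta+u_w\cdot\nabla w=0 .
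\]
For $l\ge1$, $1/p+1/q=1/2$, the Kato--Ponce inequality (see \cite{LiKP}) states that
\[
\|[\Lambda^l,v]f\|\le C\big(\|\nabla v\|_{L^p}\|\Lambda^{l-1}f\|_{L^q}+\|\Lambda^lv\|_{L^q}\|f\|_{L^p}\big).
\]
With $p=4/\ka$, Sobolev embedding turns this into
\[
\|[\Lambda^l,v]\cdot\nabla w\|\le C\big(\|v\|_{\hh^{2-\ka/2}}\|w\|_{\hh^{l+\ka/2}}+\|v\|_{\hh^{l+\ka/2}}\|w\|_{\hh^{2-\ka/2}}\big).
\]
We apply it with $v=\bar u$ and $v=u_w$. For $l\ge2-\ka$ and $0<t<\min\{T,T^*\}$ we obtain
\begin{equation}\label{energy}
\frac d{dt}\|w\|_{\h^l}^2+\|w\|^2_{\h^{l+\ka/2}}\le C_l\big(1+\|w\|^2_{\h^{2-\ka/2}}\big)\|w\|_{\h^l}^2 .
\end{equation}
Let $l_j=2-\ka+j\ka/2$. We claim that for small $d$,
\[
t^j\|w(t)\|^2_{\h^{l_j}}+\int_0^ts^j\|w\|^2_{\h^{l_{j+1}}}ds\le C_jd^2,\qquad j=0,1,\dots
\]
For $j=0$, the quartic term in \eqref{energy} is absorbed by the left side as long as $\|w\|_{\h^{2-\ka}}$ is small, and the claim follows by continuity. The factor in parentheses then has bounded integral. For $j\ge1$ we multiply \eqref{energy} by $t^j$, and use Gronwall's lemma and induction.

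The claim and (F1) give $T^*>T$. The $W^{1,\infty}$ bound follows from the cases $j=0,4$ and the inequality $\|u_w\|^2_{W^{1,\infty}}\le C\|w\|_{\h^{2-\ka}}\|w\|_{\h^{2+\ka}}$. The $\h^l$ bound follows from \eqref{energy}. Finally, \eqref{Xibound} holds uniformly for small $d$, and the bicharacteristics converge uniformly on $[a,T]$ for each $a>0$. Hence $\rho\to\bar\rho$.

For (b), the function $e=\theta_z-\bar\theta-G_z$ vanishes at $t=0$, and the $L^2$ energy estimate reads
\[
\frac d{dt}\|e\|\le\|\nabla(\bar\theta+G_z)\|_{L^\infty}\|e\|+\|\bar u\cdot\nabla G_z+u_{G_z}\cdot\nabla\bar\theta\| .
\]
The last term tends to zero uniformly on $[0,T]$.
\end{proof}

\section{Proof of Theorem \ref{thm:comm}}
It is enough to treat $A=\{a\le|\xi|\le2a\}$; constants may depend on $a$. We begin with the action of low frequencies.

\begin{lemma}\label{lem:low}
Let $\phi$ be a Lipschitz weight satisfying \eqref{W1}. Let $\hat v$ be supported in $\{|h\eta|\le\gamma a\}$, and put $N(v)=\int\langle\eta\rangle^2e^{r_0|\eta|^\ka}|\hat v|\,d\eta$. Then
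\begin{equation}\label{low1}
\|e^{\la\phi}\cT(vf)\|_A\le CN(v)\|f\|_\phi .
\end{equation}
If $v$ is a divergence free vector field, then
\begin{equation}\label{low2}
\|e^{\la\phi}\{\cT(v\cdot\nabla f)-\cH_v\cT f\}\|_A\le CN(v)h^{-1}\nu^2\|f\|_\phi .
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in A$, $\eta\in\supp\hat v$ and $0\le\tau\le1$, \eqref{W1} gives
\begin{equation}\label{move}
\la\phi(x,\xi)\le\la\phi(x,\xi-\tau h\eta)+r_0|\eta|^\ka .
\end{equation}
So \eqref{low1} follows from \eqref{mult} and Minkowski's inequality.

Next, use \eqref{CR} and $\hat v(\eta)\cdot\eta=0$. Omitting the variable $x$, we have
\begin{align*}
\hat v\cdot\big[\nabla_xF(\xi-h\eta)-\nabla_xF(\xi)\big]
&=\tfrac ih(\hat v\cdot\xi)\big[F(\xi-h\eta)-F(\xi)\big]\\
&\qquad+i\hat v\cdot\big[\nabla_\xi F(\xi-h\eta)-\nabla_\xi F(\xi)\big]\\
&=-i(\hat v\cdot\xi)\,\eta\cdot\nabla_\xi F(\xi)+\mathcal R,
\end{align*}
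where, by Taylor's formula,
\[
|\mathcal R|\le Ch\langle\eta\rangle^2|\hat v(\eta)|\int_0^1|\nabla_\xi^2F(\xi-\tau h\eta)|\,d\tau .
\]
Multiply by $(2\pi)^{-2}e^{ix\cdot\eta}$ and integrate in $\eta$. By \eqref{mult}, the left side becomes $\cT(v\cdot\nabla f)-v\cdot\nabla_xF$, and the main term on the right becomes $-\nabla_x(v\cdot\xi)\cdot\nabla_\xi F$. By \eqref{move}, the remainder contributes at most $ChN(v)\|e^{\la\phi}\nabla^2_\xi F\|$ to the norm. Lemma \ref{lem:bern} now gives \eqref{low2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Let $\chi$ be a radial Gevrey symbol with values in $[0,1]$, equal to $1$ for $|\xi|\le\frac12$ and to $0$ for $|\xi|\ge1$. Choose $R\ge8a$ with $r_0(R/2)^\ka\ge\sup\phi$, and put
\[
\chi_1=\chi(\xi/\gamma a),\qquad\chi_2=\chi(\xi/R)-\chi_1,\qquad\chi_3=1-\chi(\xi/R).
\]
Then $\chi_2=1$ on $A$. With $\theta^{(j)}=\chi_j(hD)\theta$ and $u^{(j)}=\chi_j(hD)u$, we write
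\begin{align*}
u\cdot\nabla\theta+\Lambda^\ka\theta&=u^{(1)}\cdot\nabla\theta+\Lambda^\ka\theta^{(2)}+u^{(2)}\cdot\nabla\theta^{(1)}+u^{(2)}\cdot\nabla\theta^{(2)}+\Lambda^\ka\theta^{(1)}\\
&\quad+\big\{u^{(2)}\cdot\nabla\theta^{(3)}+u^{(3)}\cdot\nabla\theta+\Lambda^\ka\theta^{(3)}\big\}=I_1+\dots+I_6 .
\end{align*}
The assumption $e^{2r_0\Lambda^\ka}\theta\in L^2$ bounds $N(u^{(1)})$ and $N(\nabla\theta^{(1)})$ independently of $h$.

We have $\|u-u^{(1)}\|_{W^{1,\infty}}\le Ch$. By \eqref{CR} and Lemma \ref{lem:bern}, $\|e^{\la\phi}\nabla_{x,\xi}\cT\theta\|_A\le Ch^{-1}\|\theta\|_\phi$. These bounds, \eqref{low2} and \eqref{nu} give
\[
\|e^{\la\phi}(\cT I_1-\cH_u\cT\theta)\|_A\le o(\la)\|\theta\|_\phi .
\]

Next, $I_2=\la p(hD)\theta$, where $p=|\xi|^\ka\chi_2$ is a Gevrey symbol. Let $F=\cT\theta$. Differentiating $e^{i\tau z\cdot\xi}F(x-\tau hz,\xi)$ in $\tau$ and using \eqref{CR}, we find
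\[
|F(x-hz,\xi)-e^{-iz\cdot\xi}F(x,\xi)|\le|z|\int_0^1|h\nabla_\xi F(x-\tau hz,\xi)|\,d\tau .
\]
Integrate against $\check p(z)$. By \eqref{conv}, \eqref{shift} and Lemma \ref{lem:bern},
\[
\|e^{\la\phi}(\cT I_2-\la|\xi|^\ka F)\|_A\le C\la\nu\|\theta\|_\phi=o(\la)\|\theta\|_\phi .
\]

The functions $u^{(2)}$ and $h\nabla\theta^{(2)}$ are obtained from $\theta$ by Gevrey symbols in $hD$. Thus \eqref{low1} and \eqref{multiplier} give $\|e^{\la\phi}\cT I_3\|_A\le C\|\theta\|_\phi$.

For $I_4$, let $q(\xi)\ge0$ be Lipschitz, equal to $\sup\phi$ for $|\xi|\le\gamma a/4$ and to $0$ for $|\xi|\ge\gamma a/3$. Since $\chi_2$ vanishes for $|\xi|\le\gamma a/2$, \eqref{multiplier} and \eqref{off} show that $u^{(2)},\nabla\theta^{(2)}\in\cG(\psi+q)$. The pair $\phi,\psi+q$ satisfies the hypothesis of Lemma \ref{lem:prod}. This is clear if $\min\{|\xi|,|\eta|\}\le\gamma a/4$, and it follows from \eqref{W2} otherwise. Hence $\|e^{\la\phi}\cT I_4\|_A\le e^{o(\la)}$.

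Finally, $\|\cT I_5\|_A\le Ce^{-c/h}$ by \eqref{off}, and $\|I_6\|\le C\|\theta^{(3)}\|_{\h^1}\le Ce^{-\la r_0(R/2)^\ka}$. Both terms remain bounded after multiplication by $e^{\la\sup\phi}$.
\end{proof}

\section{Proof of Main Result}
Write $\cD=\partial_t+\cH_u$. The commutator estimate lets us propagate regularity in either direction of time.

\begin{lemma}\label{lem:prop}
Let $\theta$ solve \eqref{QG} on $[0,T]$. Let $\psi,\phi$ be continuous, time dependent weights, with $\phi$ Lipschitz in $(t,x,\xi)$. Assume that the hypotheses of Theorem \ref{thm:comm} hold uniformly on $[0,T]$, and that $\phi\le\psi$ for $\xi$ outside a fixed annulus. Then $\theta\in\cG(\phi)$ on $[0,T]$ in each of the following cases:
\begin{itemize}
\item[(a)] $\theta(0)\in\cG(\phi(0))$, and $\cD\phi\le|\xi|^\ka$ a.e.\ on $\{\phi>\psi\}$;
\item[(b)] $\theta(T)\in\cG(\phi(T))$, and $\cD\phi\ge|\xi|^\ka$ a.e.\ on $\{\phi>\psi\}$.
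\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta\in C_c^\infty(\R^2_\xi\setminus\{0\})$ take values in $[0,1]$ and equal $1$ near the annulus. Put $F=\cT\theta$ and $E(t)=\|\beta e^{\la\phi}F\|^2$. The integral of $e^{2\la\phi}|F|^2$ over $\{\phi\le\psi\}$ is at most $e^{o(\la)}$, so $\|\theta\|^2_\phi\le E+e^{o(\la)}$. Since $\cH_u$ is divergence free on $\R^4$,
\begin{align*}
\tfrac12E'&=\int\big\{\la\beta^2(\cD\phi-|\xi|^\ka)+\beta\cH_u\beta\big\}e^{2\la\phi}|F|^2\\
&\qquad+\re\int\beta^2e^{2\la\phi}\,\overline F\,(\cD+\la|\xi|^\ka)F .
\end{align*}
By \eqref{QG} and Theorem \ref{thm:comm}, the second integral has modulus at most $o(\la)E+e^{o(\la)}$. In the first, the set $\{\phi\le\psi\}$ contributes at most $e^{o(\la)}$ in modulus. On its complement $\beta=1$ and $\cH_u\beta=0$, so the integrand has a sign there. We obtain $E'\le o(\la)E+e^{o(\la)}$ in case (a), and the same bound for $-E'$ in case (b). Gronwall's lemma gives $E\le e^{o(\la)}$.
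\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gevrey}]
Fix $T<T^*$. By Lemma \ref{lem:persist}, $\|e^{2r_0\Lambda^\ka}\theta(t)\|$ is bounded on $[0,T]$ for some $r_0>0$. The map $\xi\mapsto\Xi(s)$ is linear. Its matrix is bounded, together with its inverse and its first derivatives in $(t,x)$. Hence $\Psi$ is homogeneous of degree $\ka$ in $\xi$, and for some $K$,
\[
K^{-1}|\xi|^\ka\le\Psi\le K|\xi|^\ka,\qquad|\nabla_{t,x}\Psi|+|\xi||\nabla_\xi\Psi|\le K|\xi|^\ka,\qquad\cD\Psi=|\xi|^\ka .
\]
Choose $\gamma\le\frac12$ with $2(K+1)\gamma^{1-\ka}\le r_0$. Then \eqref{W1} holds for every Lipschitz $\phi$ such that
\begin{equation}\label{grad}
|\nabla_\xi\phi|\le(K+1)|\xi|^{\ka-1}.
\end{equation}
By concavity, $|\xi|^\ka+|\eta|^\ka-|\xi+\eta|^\ka\ge(1-\ka)\min\{|\xi|,|\eta|\}^\ka$. Applying this to each term of $\Psi$, at a fixed $(t,x)$, we get
\[
\Psi(\xi)+\Psi(\eta)-\Psi(\xi+\eta)\ge c\min\{|\xi|,|\eta|\}^\ka .
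\]
So there is $c_0>0$ such that $(1+c_0)\Psi(\xi+\eta)\le\Psi(\xi)+\Psi(\eta)$ in the range of \eqref{W2}. For $L>0$ define the weights $\psi_\mu=\min\{\mu\Psi,L\}$. Then
\begin{equation}\label{gain}
\text{\eqref{W2} holds with $\psi=\psi_\mu$ whenever $\phi\le\psi_{(1+c_0)\mu}$.}
\end{equation}

\emph{The lower bound.} We claim that, for every $L>0$,
\begin{equation}\label{claim}
\theta\in\cG(\min\{\Psi,L\})\quad\text{on }[0,T].
\end{equation}
By \eqref{equiv}, $\theta\in\cG(\psi_\mu)$ for $\mu=\min\{1,r_0/K\}$. Suppose that $\theta\in\cG(\psi_\mu)$ for some $\mu<1$. Put
\[
\mu'=\min\{1,(1+c_0)\mu\},\qquad\phi=(\psi_{\mu'}-\ep)_+,\qquad0<\ep<L .
\]
This weight is Lipschitz, equals $0$ for small $\xi$, and equals $L-\ep$ for large $\xi$. In particular $\phi\le\psi_\mu$ outside an annulus. It satisfies \eqref{grad}, the condition in \eqref{gain}, and $\cD\phi\le|\xi|^\ka$. Moreover $\theta_0\in\cG(\phi(0))$ by Lemma \ref{lem:radius}. Lemma \ref{lem:prop}(a) gives $\theta\in\cG(\phi)$, and since $\ep$ is arbitrary, $\theta\in\cG(\psi_{\mu'})$. The constant $c_0$ does not depend on $\mu$, so we reach $\mu=1$ in finitely many steps. This proves \eqref{claim}, and the lower bound follows from Lemma \ref{lem:radius}.

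\emph{The upper bounds.} Assume that $\rad\theta_0=\delta$. It suffices to treat $t=T$. Let $b_0:\R^4\to[0,1]$ be smooth, with bounded derivatives, and supported in $\{\frac14\le|\xi|\le2\}$. Let $b$ solve $\cD b=0$, $b(0)=b_0$. It is Lipschitz, and its support in $\xi$ stays in a fixed annulus. Suppose that
\begin{equation}\label{contra}
\Psi(T)\le r|\xi|^\ka\ \text{ on }\supp b(T),\qquad\text{for some }r<\rad\theta(T).
\end{equation}
Pick $r'\in(r,\rad\theta(T))$, and pick $L$ with $L>\Psi+1$ on $\supp b$. For small $\ep>0$ put
\[
\phi=(\psi_1-\ep)_++2\ep b .
\]
Where $b=0$ we have $\phi\le\psi_1$. Where $b>0$ we have $\phi=\Psi-\ep+2\ep b$, so that $\cD\phi=|\xi|^\ka$ and $\phi\le\Psi+\ep$. If $\ep$ is small enough, it follows that \eqref{grad} holds, that $\phi\le\psi_{1+c_0}$, and that
\[
\phi(T)\le\max\big\{\psi_1(T),\ \min\{r'|\xi|^\ka,L\}\big\}.
\]
Thus $\theta(T)\in\cG(\phi(T))$, by \eqref{claim} and Lemma \ref{lem:radius}. Lemma \ref{lem:prop}(b), with $\psi=\psi_1$, yields
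\begin{equation}\label{toogood}
\theta_0\in\cG(\phi(0)),\qquad\text{where }\phi(0)=\delta|\xi|^\ka+\ep\ \text{ on }\{b_0=1\}.
\end{equation}

If $\rad\theta(T)>\sup_{x,|\xi|=1}\Psi(T,x,\xi)$, then \eqref{contra} holds for every $b_0$. Take $b_0=b_0(\xi)$ equal to $1$ for $\frac12\le|\xi|\le1$. By \eqref{toogood} and \eqref{equiv},
\[
\|1_{\{1/2\le|hD|\le1\}}e^{\delta\Lambda^\ka}\theta_0\|\le e^{-\ep\la+o(\la)} .
\]
Summing over $h=2^{-j}$ gives $\rad\theta_0\ge\delta+\ep$, a contradiction.

If $\rad\theta(T)>\Psi(T,x,\xi)$ for some $x$ and $|\xi|=1$, let $z_0=(X(0),\Xi(0)/|\Xi(0)|)$. By continuity and homogeneity, \eqref{contra} holds for some $b_0$ supported near $z_0$ with $b_0(z_0)=1$. By \eqref{toogood} and Lemma \ref{lem:bern}, $|\cT\theta_0(z_0)|\le e^{-(\delta+\ep)\la+o(\la)}$. Hence $z_0$ is not extremal.
\end{proof}

From now on $g\ne0$ is a fixed real radial function with $0\le\hat g\in C_c^\infty(\{0<|\eta|<1\})$. For every $\ep$, the radial function $\ep e^{-t\Lambda^\ka}g$ solves \eqref{QG}.

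\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Since $\rho(t)\le t$, (F2) gives the estimate on some interval $(0,t_1]$, and $\rad\theta(t)>0$ there. Fix $\mu'\in(\mu,1)$. By \eqref{Xibound} and the positive lower bound for $\rho$ on $[t_1,T]$, there is $t_0\in(0,t_1)$ such that
\[
\int_{t_0}^t|\Xi(s)|^\ka ds\ge\mu'\rho(t)|\xi|^\ka\qquad\text{for all }x,\ \xi\text{ and }t\in[t_1,T].
\]
Apply \eqref{claim} with initial time $t_0$ and $L=T$. It gives $\theta(t)\in\cG(\min\{\mu'\rho(t)|\xi|^\ka,T\})$ uniformly on $[t_1,T]$. The last assertion of Lemma \ref{lem:radius} completes the proof of (i).

(ii) For rational $T>0$ and integers $k>1/T$, consider the data in $\h^m$ with $T^*>T$. Among these, let $B$ and $B'$ consist of the data for which, respectively,
\[
\|e^{(\rho(t)+1/k)\Lambda^\ka}\theta(t)\|\le k\qquad\text{and}\qquad\rho(t)=t
\]
for some $t\in[1/k,T]$. By (i), a datum for which the conclusion fails lies in one of these countably many sets. We show that they are nowhere dense.

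Call a datum \emph{regular} if it lies in $\h^\infty$ and has $T^*>T$. For such a datum $\rho$ is Lipschitz on $(0,T]$, being an infimum of uniformly Lipschitz functions. By Lemma \ref{lem:stab}(a) and Fatou's lemma, a regular datum in the closure of $B$ belongs to $B$, and likewise for $B'$. Any $\theta_0\in B\cup B'$ is the limit in $\h^m$ of the data $\theta(\tau)$ as $\tau\to0$, and for small $\tau$ these are regular and have positive radius. It is therefore enough to approximate a regular $\bar\theta_0$ of positive radius by regular data outside $B$, and by regular data outside $B'$.

\emph{Data outside $B$.} Choose $0<\delta<\rad\bar\theta_0$ such that
\[
\delta\exp\Big(\ka\int_0^T(\bar\sigma(s)+1)\,ds\Big)<\frac1k .
\]
Let $(x_j,\omega_j)$ run through a countable dense subset of $\R^2\times\mathbb S^1$, visiting each point infinitely often. With $N_j=4^j$, put
\[
\theta_0=\bar\theta_0+\sum_{j\ge J}e^{-\delta N_j^\ka}g(x-x_j)\cos\big(N_j\omega_j\cdot(x-x_j)\big).
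\]
Then $\rad\theta_0\ge\delta$, and $\theta_0\to\bar\theta_0$ in every $\h^l$ as $J\to\infty$. By Lemma \ref{lem:stab}(a), for large $J$ the datum $\theta_0$ is regular and $\sigma\le\bar\sigma+1$ on $[0,T]$.

We evaluate $\cT\theta_0(x_j,\omega_j)$ at $h=1/N_j$ by means of \eqref{fourier}. The half of the $j$th term with frequencies near $N_j\omega_j$ contributes
\[
\tfrac12e^{-\delta\la}(\pi h)^{-1/2}(2\pi)^{-2}\int e^{-h|\eta|^2/2}\hat g(\eta)\,d\eta\ge ce^{-\delta\la}.
\]
The rest of the series has spectrum in $\{|h\eta-\omega_j|\ge\frac12\}$ and contributes $O(e^{-c/h})$. By \eqref{pointrad}, $\bar\theta_0$ contributes $o(e^{-\delta\la})$. Using \eqref{pointrad} again, we conclude that $\rad\theta_0=\delta$ and that every $(x_j,\omega_j)$ is extremal. The flow \eqref{bichar} induces homeomorphisms of $\R^2\times\mathbb S^1$, and $\Psi$ is continuous. So Theorem \ref{thm:gevrey} and \eqref{logXi} give
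\[
\rad\theta(t)=\inf_{x,|\xi|=1}\Psi(t,x,\xi)<\rho(t)+\frac1k,\qquad0<t\le T .
\]
Thus $\theta_0\notin B$.

\emph{Data outside $B'$.} Let $G(s)=e^{-s\Lambda^\ka}g$. For the solution $\ep G$ and $|\xi|=1$, \eqref{logXi} gives
\[
\int_0^t|\Xi(s)|^\ka ds=t+\ka\ep\,\xi\cdot M_t(x)\xi+O(\ep^2),
\]
where $M_t$ is the strain of the field $\nabla^\perp\Lambda^{-1}\int_0^tsG(s)\,ds$. For $t>0$ the matrix $M_t$ is symmetric, traceless and not identically zero, so it has a negative eigenvalue at some point. By compactness of $[1/k,T]$, there are $c>0$ and finitely many pairs $(x,\xi)$ with the following property: for all small $\ep>0$ and each $t\in[1/k,T]$, the integral is at most $t-c\ep$ for one of these pairs.

Fix a small $\ep$ and let $\theta_0=\bar\theta_0+\ep g(\cdot-z)$. By Lemma \ref{lem:stab}(a), this datum is regular, and the solution is bounded in $\h^4$ uniformly in $z$. The convergence in Lemma \ref{lem:stab}(b) therefore holds in $\h^3$. Hence, as $|z|\to\infty$, the fields $u(s,\cdot+z)$ converge to the velocity of $\ep G$ in $C^1_{\rm loc}$, uniformly on $[0,T]$. The translated bicharacteristics through our finitely many pairs converge too, uniformly in $s$ and $t$. For large $z$ we get $\rho(t)\le t-c\ep/2$ on $[1/k,T]$, so $\theta_0\notin B'$.
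\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $|\xi|=1$, \eqref{logXi} gives $|\Xi(s)|^\ka\ge1-\ka\int_s^t\sigma$. Integrating in $s$ proves the lower bound in \eqref{rhobounds}. We saw in Section 3 that $\rho(t)\le t$ and $t\sigma(t)\to0$, so $\rho(t)=t-o(t)$.

If $\theta_0\in\h^m$ with $m>2$, then $u$ and $\nabla u$ are bounded and uniformly continuous up to $t=0$. By \eqref{logXi}, uniformly in $x$ and $|\xi|=1$,
\[
\int_0^t|\Xi(s)|^\ka ds=t+\tfrac\ka2t^2\,\xi\cdot S(0,x)\xi+o(t^2).
\]
As $S$ is a traceless symmetric $2\times2$ matrix, the infimum of $\xi\cdot S(0,x)\xi$ is $-\sigma(0)$.

For small data let $l=2-\ka+n$. By (F3),
\[
\sigma(t)\le C\|\theta(t)\|^{1-2/l}\|\theta(t)\|_{\hh^l}^{2/l}\le Ct^{-2n/(\ka l)} .
\]
Since $\ka<1$, we have $2n/(\ka l)>2$ for large $n$. Hence $\int_0^\infty s\sigma(s)\,ds<\infty$, and \eqref{rhobounds} applies.
\end{proof}

\section{The Critical Case}
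When $\ka=1$, strict subadditivity fails for parallel frequencies. In part (i) we compensate with the fact that the nonlinearity vanishes on such pairs.

\begin{proof}[Proof of Theorem \ref{thm:crit}(i)]
Choose a nondecreasing, locally Lipschitz function $q\ge1$ that tends to infinity so slowly that $sq'(s)\le q(s)$ and $\|q(\Lambda)\theta_0\|_{\hh^1}\le2\|\theta_0\|_{\hh^1}$. Put
\[
w(\xi)=|\xi|q(|\xi|),\qquad r=\mu t,\qquad W=we^{r|\xi|},\qquad f=e^{r\Lambda}\theta,
\]
and let $E=\|w(D)f\|$ and $Z=\|\Lambda^{1/2}w(D)f\|$. We first work with the Galerkin approximations given by a sharp frequency cutoff. As in Lemma \ref{lem:persist}, with $\xi=\eta+\zeta$,
\[
EE'+(1-\mu)Z^2\le C\iint\mathcal K\,|\hat f(\eta)||\hat f(\zeta)|\,w(\xi)|\hat f(\xi)|\,d\eta\,d\zeta .
\]
Here $\mathcal K=|\zeta|\sin\alpha\,|W(\xi)-W(\zeta)|e^{-r|\eta|-r|\zeta|}$, and $\alpha\in[0,\pi]$ is the angle between $\eta$ and $\zeta$.

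If $|\eta|>|\zeta|/2$, then $\mathcal K\le C|\zeta|w(\eta)$. If $|\eta|\le|\zeta|/2$, then $|\zeta||w(\xi)-w(\zeta)|\le C|\eta|w(\zeta)$, and
\[
|\eta|+|\zeta|-|\xi|=\frac{2|\eta||\zeta|(1-\cos\alpha)}{|\eta|+|\zeta|+|\xi|}\ge\frac13|\eta|\sin^2\alpha .
\]
In that case $\sin\alpha\,|e^{r(|\xi|-|\zeta|)}-1|e^{-r|\eta|}\le Cn(r|\eta|)$, where $n(s)=\min\{s,s^{-1/2}\}$. Altogether,
\[
\mathcal K\le C\big\{|\zeta|w(\eta)+|\eta|w(\zeta)+n(r|\eta|)|\zeta|^{1/2}|\xi|^{1/2}w(\zeta)\big\}.
\]

In each of the three resulting integrals, split the factor $\hat f$ that carries no $w$ at a frequency $K$. Its high part has $\hh^1$ norm at most $E/q(K)$. It contributes at most $CEZ^2/q(K)$, because $\hh^{1/2}\subset L^4$ and $\int n(r|\eta|)^2|\eta|^{-2}d\eta\le C$. Its low part satisfies $\int_{|\eta|\le K}|\eta||\hat f|\,d\eta\le CKE$, and $n(r|\eta|)\le t|\eta|$. Hence
\[
EE'+(1-\mu)Z^2\le C\big(q(K)^{-1}+Kt\big)EZ^2+CKE^3 .
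\]
Choose first $K$ large and then $T$ small. A continuity argument gives $E\le3\|\theta_0\|_{\hh^1}$ on $[0,T]$, and a bound for $\int_0^TZ^2dt$. For small data take $q=1$ and $K=0$ instead; then $E$ is nonincreasing for all time.

A subsequence of the approximations converges to a solution in $L^\infty\h^1\cap L^2\hh^{3/2}$ that obeys the same bound. It coincides with $\theta$, since the difference $e$ satisfies
\[
\tfrac12\tfrac d{dt}\|e\|^2+\|e\|^2_{\hh^{1/2}}\le C\|\theta\|_{\hh^{3/2}}\|e\|\|e\|_{\hh^{1/2}} .\qedhere
\]
\end{proof}

For part (ii) we show that an endpoint bound would pass to a linearized equation. We then refute it there by a growing wave packet, as in the Lax--Mizohata theorem \cite{Mizohata}.

\begin{proof}[Proof of Theorem \ref{thm:crit}(ii)]
Let $\Phi(\theta_0)=\theta(t)$. It suffices to show that for each positive integer $k$ the set
\[
B=\{f\in\h^m:\ \|e^{t\Lambda}\Phi(f)\|_{\h^{-k}}\le k\}
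\]
is nowhere dense. Suppose that its closure contains an open ball of radius $d$, centered at some $\bar\theta_0\in\h^\infty$. By Lemma \ref{lem:stab}(a) and Fatou's lemma, the $\h^\infty$ elements of this ball lie in $B$. Let $f\in\h^\infty$ with $\|f\|_{\h^m}<d$. By Lemma \ref{lem:stab}(b), $\Phi(\bar\theta_0+f(\cdot-z))(\cdot+z)$ converges weakly in $L^2$ to $\Phi(f)$ as $|z|\to\infty$. Hence every such $f$ lies in $B$. We use only this conclusion, so we may assume that $m\ge3$.

\emph{Step 1: linearization.} Following \cite{LR}, consider the norm
\[
\Big\|\langle\xi\rangle^3\sup_{s\ge0}e^{s|\xi|/2}|\hat\theta(s,\xi)|\Big\|_{L^2_\xi}.
\]
The Duhamel term of \eqref{QG}, written in divergence form, is a bounded bilinear map for this norm, because $\h^3$ is an algebra and $\int_0^s|\xi|e^{-(s-\tau)|\xi|-\tau|\xi|/2}d\tau\le2e^{-s|\xi|/2}$. By Picard iteration, $\Phi$ extends to a bounded holomorphic map from a ball about $0$ in complex $\h^3$ to $L^2$.

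Fix a large constant $K$, let $N\to\infty$, and put $\ep=KN^{-1}\log N$ and $\Pi=1_{\{|D|\le2N\}}$. Let $v_0=\Pi v_0$ be complex valued with $\|v_0\|\le1$, and let $f$ be its real or imaginary part. The function
\[
\Gamma(\tau)=\Pi e^{t\Lambda}\Phi(\ep g+\tau N^{-m-1}f)
\]
is holomorphic near the closed unit disc. Its norm is at most $Ce^{2tN}$ on the disc, and at most $CN^k$ on $[-1,1]$. In either half disc, the harmonic measure of the semicircle at a point with $|\tau|\le1/N$ is $O(1/N)$. Since $\log\|\Gamma\|$ is subharmonic, $\|\Gamma(\tau)\|\le CN^k$ for $|\tau|\le1/N$. Thus $\|\Gamma'(0)\|\le CN^{k+1}$.

Let $w$ solve the linearization of \eqref{QG} about $\ep e^{-s\Lambda}g$ with datum $v_0$, and let $v(s)=e^{s\Lambda}w(s)$. We have shown that
\begin{equation}\label{poly}
\|\Pi v(t)\|\le CN^{k+m+2}.
\end{equation}
The equation for $v$ is $\partial_sv=\ep\mathcal L(s)v$, where $\mathcal L(s)=\int_{|\eta|\le1}e^{ix\cdot\eta}a(s,\eta,D)\,d\eta$ and
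\[
a(s,\eta,\zeta)=(2\pi)^{-2}\hat g(\eta)\,(\eta^\perp\cdot\zeta)\big(|\eta|^{-1}-|\zeta|^{-1}\big)e^{s(|\zeta+\eta|-|\zeta|-|\eta|)} .
\]
For $0\le s\le t$ we have $|a|\le C\langle\zeta\rangle$, and $|\partial_\zeta^\alpha a|\le C_\alpha|\zeta|^{1-|\alpha|}$ when $|\zeta|\ge2$. With $e_1=(1,0)$, for $|\zeta-Ne_1|\le2\sqrt N$,
\begin{equation}\label{frozen}
a=Na_0+O(\sqrt N),\qquad a_0(s,\eta)=-(2\pi)^{-2}\hat g(\eta)\frac{\eta_2}{|\eta|}e^{s(\eta_1-|\eta|)} .
\end{equation}

\emph{Step 2: a growing solution.} Let $b(s,x)=\int a_0e^{ix\cdot\eta}d\eta$. The Fourier transform of $\int_0^t\re b\,ds$ is
\[
-\hat g(\eta)\frac{\eta_2}{|\eta|}\int_0^te^{-s|\eta|}\sinh(s\eta_1)\,ds .
\]
So $\int_0^t\re b\,ds$ is a nonzero Schwartz function of mean zero, and it is positive somewhere. Hence there is a disc $U$, independent of $K$ and $N$, such that
\[
c_1:=\int_0^t\inf_{x\in U}\re b(s,x)\,ds>0 .
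\]
Take $V\in C_c^\infty(U)$ with $\|V\|=1$, and set $v_0=1_{\{|D-Ne_1|\le\sqrt N\}}(e^{iNx_1}V)$. Define $v_{n+1}(s)=\ep\int_0^s\mathcal L(\tau)v_n(\tau)\,d\tau$. The spectrum of $v_n$ lies in $\{|\zeta-Ne_1|\le\sqrt N+n\}$, and
\[
\|v_n\|\le(C\ep)^n(2N+n)^n/n! .
\]
For $n>\sqrt N$ and large $N$ this is at most $2^{-n}$. These terms therefore add up to $O(N^{-\infty})$ in every Sobolev norm. By uniqueness for the linearized equation, $v=\sum_nv_n$, and $\|v\|\le N^{CK}$.

For $n\le\sqrt N$, the term $v_n(s)$ is the integral of $\ep^ne^{ix\cdot(\eta_1+\dots+\eta_n)}M(D)v_0$ over $0<s_1<\dots<s_n<s$ and $|\eta_j|\le1$, where
\[
M(\zeta)=\prod_{j=1}^na(s_j,\eta_j,\zeta+\eta_1+\dots+\eta_{j-1}).
\]
On $\{|\zeta-Ne_1|\le\sqrt N\}$ we have $|\partial^\alpha M|\le C_\alpha(CN)^n(n/N)^{|\alpha|}$, with $C$ independent of $\alpha$. Let $P$ be the Taylor polynomial of $M$ of degree $J-1$ at $Ne_1$. Then, for all $\zeta$,
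\[
\big|1_{\{|\zeta-Ne_1|\le\sqrt N\}}M(\zeta)-P(\zeta)\big|\le C_J(CN)^nN^{-J/2}|\zeta-Ne_1|^J .
\]
Since $P(D)(e^{iNx_1}V)$ vanishes outside $U$, we get $\|v_n\|_{L^2(U^c)}\le C_JN^{-J/2}(C\ep N)^n/n!$. As $J$ is arbitrary, summation gives $\|v\|_{L^2(U^c)}=O(N^{-\infty})$.

By \eqref{frozen}, we also have $\|\mathcal Lv-Nbv\|\le C\sqrt N\|v\|+O(N^{-\infty})$. It follows that
\[
\frac12\frac d{ds}\|v\|^2\ge K\log N\,\Big(\inf_U\re b(s,\cdot)-CN^{-1/2}\Big)\|v\|^2-O(N^{-\infty}).
\]
Now $\|v_0\|\to1$ and $v-\Pi v=O(N^{-\infty})$, so $\|\Pi v(t)\|\ge\frac12N^{c_1K}$ for large $N$. This contradicts \eqref{poly} when $c_1K>k+m+2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Biswas} A. Biswas, \emph{Gevrey regularity for the supercritical quasi-geostrophic equation}, J. Differential Equations 257 (2014), 1753--1772.
\bibitem{BMS} A. Biswas, V. Martinez and P. Silva, \emph{On Gevrey regularity of the supercritical SQG equation in critical Besov spaces}, J. Funct. Anal. 269 (2015), 3083--3119.
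\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).
\bibitem{CV} L. Caffarelli and A. Vasseur, \emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. 171 (2010).
\bibitem{CR} H. Chen and L. Rodino, \emph{Paradifferential calculus in Gevrey classes}, J. Math. Kyoto Univ. 41 (2001), 1--31.
\bibitem{CLNZ} K. Chen, H. Li, Q.-H. Nguyen and P. Zhang, \emph{Failure of analyticity-radius growth in energy-canceling fluid models}, arXiv:2609.05023.
\bibitem{CCW} P. Constantin, D. C\'ordoba and J. Wu, \emph{On the critical dissipative quasi-geostrophic equation}, Indiana Univ. Math. J. 50 (2001), 97--107.
\bibitem{CMT} P. Constantin, A. Majda and E. Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity 7 (1994), 1495--1533.
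\bibitem{CC} A. Craik and W. Criminale, \emph{Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier--Stokes equations}, Proc. Roy. Soc. London A 406 (1986).
\bibitem{Dong} H. Dong, \emph{Dissipative quasi-geostrophic equations in critical Sobolev spaces: smoothing effect and global well-posedness}, Discrete Contin. Dyn. Syst. 26 (2010).
\bibitem{DD} H. Dong and D. Du, \emph{Global well-posedness and a decay estimate for the critical dissipative quasi-geostrophic equation in the whole space}, Discrete Contin. Dyn. Syst. 21 (2008).
\bibitem{FT} C. Foias and R. Temam, \emph{Gevrey class regularity for the solutions of the Navier--Stokes equations}, J. Funct. Anal. 87 (1989).
\bibitem{FV} S. Friedlander and M. Vishik, \emph{Instability criteria for the flow of an inviscid incompressible fluid}, Phys. Rev. Lett. 66 (1991).
\bibitem{GJ} Y. Guedes Bonthonneau and M. J\'ez\'equel, \emph{FBI transform in Gevrey classes and Anosov flows}, arXiv:2001.03610.
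\bibitem{Iwabuchi} T. Iwabuchi, \emph{Analyticity and large time behavior for the Burgers equation with the critical dissipation}, arXiv:2001.07097.
\bibitem{JKM} M. Jolly, A. Kumar and V. Martinez, \emph{On the existence, uniqueness, and smoothing of solutions to the generalized SQG equations in critical Sobolev spaces}, Comm. Math. Phys. 387 (2021).
\bibitem{Ju} N. Ju, \emph{Dissipative 2D quasi-geostrophic equation: local well-posedness, global regularity and similarity solutions}, Indiana Univ. Math. J. 56 (2007).
\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007).
\bibitem{KV} I. Kukavica and V. Vicol, \emph{On the radius of analyticity of solutions to the three-dimensional Euler equations}, Proc. Amer. Math. Soc. 137 (2009).
\bibitem{LL} B. Lascar and R. Lascar, \emph{FBI transforms in Gevrey classes}, J. Anal. Math. 72 (1997).
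\bibitem{LR} P.-G. Lemari\'e-Rieusset, \emph{Une remarque sur l'analyticit\'e des solutions milds des \'equations de Navier--Stokes dans $\R^3$}, C. R. Acad. Sci. Paris 330 (2000).
\bibitem{LO} C. D. Levermore and M. Oliver, \emph{Analyticity of solutions for a generalized Euler equation}, J. Differential Equations 133 (1997).
\bibitem{LiKP} D. Li, \emph{On Kato--Ponce and fractional Leibniz}, Rev. Mat. Iberoam. 35 (2019).
\bibitem{Li} D. Li, \emph{Optimal Gevrey regularity for supercritical quasi-geostrophic equations}, Comm. Math. Phys. 405 (2024); arXiv:2106.12439.
\bibitem{LH} A. Lifschitz and E. Hameiri, \emph{Local stability conditions in fluid dynamics}, Phys. Fluids A 3 (1991).
\bibitem{Martinez} A. Martinez, \emph{An Introduction to Semiclassical and Microlocal Analysis}, Springer, 2002.
\bibitem{Miura} H. Miura, \emph{Dissipative quasi-geostrophic equation for large initial data in the critical Sobolev space}, Comm. Math. Phys. 267 (2006).
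\bibitem{Mizohata} S. Mizohata, \emph{Some remarks on the Cauchy problem}, J. Math. Kyoto Univ. 1 (1961).
\end{thebibliography}
\end{document}
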